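\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\def\<{\langle}\def\>{\rangle}
\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\newcommand{\head}[1]{\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\rf}[1]{\vspace{3mm}\noindent\textsc{#1}}
\title{Small inverse powers of multiaffine polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $P$ be a homogeneous multiaffine polynomial with nonnegative coefficients. We prove that if $P^{-\beta}$ is completely monotone for a single $\beta\in(0,1)$, then
$$P(x)=\det(x_1a_1a_1^T+\cdots+x_na_na_n^T)$$
for some real vectors $a_1,\ldots,a_n$. Thus the Gaussian integral, used by Scott and Sokal (2014) to produce such polynomials, produces all of them. The bound $1$ is sharp, and if $\beta<1/2$ then $P$ is a product of linear forms. The proof has two parts. A Stieltjes transform shows that every quadratic minor of $P$ in four variables is degenerate. An excluded minor theorem then shows that a stable polynomial with this property is determinantal. We also prove, by a random walk in the Lorentz cone, that the elementary symmetric polynomial of degree $n-2$ in $n$ variables has completely monotone inverse powers for all $\beta\geq (n-2)/2$.

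\vspace{4mm}\noindent\textsc{Keywords:} Complete monotonicity, Stieltjes transforms, stable polynomials, determinantal representations, Ptolemy's relation, permanental vectors.

\vspace{4mm}\noindent\textsc{AMS classification:} 26A48, 60E10, 05B35.
\end{abstract}

\section{Introduction}

Our object is the set $G(P)$ of the numbers $\beta>0$ such that $P^{-\beta}$ is completely monotone on $(0,\infty)^n$, where
\begin{equation}\label{FORM}
P(x)=\sum_{S\subset\{1,\ldots,n\},\ |S|=r}c_S\,x^S,\qquad x^S=\prod_{i\in S}x_i .
\end{equation}
When $r\geq1$ and the $c_S$ are nonnegative and not all zero, we call $P$ a \textit{multiaffine form}. Recall that $f$ is completely monotone if $(-1)^k\partial_{i_1}\cdots\partial_{i_k}f\geq0$ for all $k\geq0$ and all indices. Equivalently, $f$ is the Laplace transform of a positive measure on $[0,\infty)^n$; see Scott and Sokal (2014), Theorem 2.2.

The subject begins with Szeg\H{o} (1933). Writing $E_{r,n}$ for the elementary symmetric polynomial, his theorem amounts to $[1/2,\infty)\subset G(E_{n-1,n})$. Scott and Sokal (2014) made a systematic study of $G(P)$. Their main source of examples is the class of the \textit{determinantal} forms
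\begin{equation}\label{DET}
P(x)=\det\Big(\sum_{i=1}^nx_ia_ia_i^T\Big),\qquad a_1,\ldots,a_n\in\R^r,
\end{equation}
for which $1/2\in G(P)$ because
\begin{equation}\label{GAUSS}
P(x)^{-1/2}=\pi^{-r/2}\int_{\R^r}\exp\Big(-\sum_{i=1}^nx_i\<a_i,z\>^2\Big)dz .
\end{equation}
The problem solved here is the converse. Is a form with $1/2\in G(P)$ necessarily determinantal? Which forms have any exponent at all below $1$?

Scott and Sokal treat these questions for the generating polynomials of graphs and matroids. There all the coefficients are $0$ or $1$, and the classical excluded minor theorems apply. With general coefficients the support no longer decides the matter, since it may consist of all the sets of size $r$. What was known in general are necessary conditions. The form must be \textit{stable}, that is, without zeros in $\{\mathrm{Re}\,x_1>0,\ldots,\mathrm{Re}\,x_n>0\}$ (Scott and Sokal (2014), Corollary 2.3). Its quadratic minors must have small rank, a fact used by Kozhasov, Micha{\l}ek and Sturmfels (2019) for $E_{r,n}$. Recently Wei (2026) showed, for all hyperbolic polynomials of degree $r$ other than products of linear forms, that $\beta\geq 1/(2(r-1))$. We know of no earlier result which deduces (\ref{DET}) from complete monotonicity for general coefficients.

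Our analytic tool is a Stieltjes transform. If $P(1,\ldots,1)=1$, then $\beta\in G(P)$ exactly when there is a random point $W$ of the unit simplex such that
\begin{equation}\label{ST}
\E\left(\frac{1}{\<x,W\>^{r\beta}}\right)=\frac{1}{P(x)^{\beta}},\qquad x\in(0,\infty)^n.
\end{equation}
For $P=x_1\cdots x_n$ this $W$ has the Dirichlet distribution $\mathcal{D}(\beta,\ldots,\beta)$. Since $W$ is bounded, (\ref{ST}) gives inequalities between moments. For $\beta<1$ these inequalities force algebraic equations on the coefficients of $P$.

Section 2 states the main result (Theorem 1) and reduces it to an algebraic statement (Theorem 4), which is proved in Section 3. Section 4 gives applications to Taylor coefficients, matroids, hyperbolic polynomials and permanental vectors, and shows that none of the hypotheses can be dropped. Section 5 goes above the exponent $1$ for the forms of degree $n-2$. It bears on the conjecture $G(E_{r,n})=[(n-r)/2,\infty)$, $2\leq r<n$, of Scott and Sokal, which we do not settle.

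\section{The exponents below one}

We write $Sij$ for $S\cup\{i,j\}$. Let $|S|=r-2$ and let $i,j,k,l$ be four distinct indices outside $S$. The quadratic form
\begin{equation}\label{MINOR}
Q=\sum_{\{a,b\}\subset\{i,j,k,l\}}c_{Sab}\,x_ax_b
\end{equation}
is called a \textit{four point minor} of $P$. Put
$$p_1=\sqrt{c_{Sij}c_{Skl}},\qquad p_2=\sqrt{c_{Sik}c_{Sjl}},\qquad p_3=\sqrt{c_{Sil}c_{Sjk}}.$$
The Hessian determinant of $Q$ is
\begin{eqnarray}
\label{PTO}\delta(Q)&=&p_1^4+p_2^4+p_3^4-2p_1^2p_2^2-2p_1^2p_3^2-2p_2^2p_3^2\\
\nonumber&=&-(p_1+p_2+p_3)(p_1+p_2-p_3)(p_1-p_2+p_3)(-p_1+p_2+p_3).
\end{eqnarray}
It vanishes if and only if one of $p_1,p_2,p_3$ is the sum of the two others, as in Ptolemy's theorem.

\head{Definition.} The polynomial $P$ is \textit{Ptolemaic} if $\delta(Q)=0$ for all its four point minors $Q$. The condition is void if $r\leq1$ or $r\geq n-1$.

\head{Theorem 1.} For a multiaffine form $P$ the following are equivalent:
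\begin{enumerate}
\item $G(P)$ contains a number $\beta<1$;
\item $G(P)$ contains $1/2$;
\item $P$ is determinantal;
\item $P$ is stable and Ptolemaic.
\end{enumerate}
Furthermore $G(P)$ contains a number $\beta<1/2$ if and only if $P$ is a product of linear forms in disjoint sets of variables. In that case $G(P)=(0,\infty)$.

\vspace{4mm}\noindent We prepare the proof with two lemmas. Both are known, and we prove them for completeness. The rank bound is the necessity part of Theorem 1.9 of Scott and Sokal (2014). Wei (2026) also derives bounds on the dimension from the law of $W$. The moments of $W$ are read off its transform as in Letac and Piccioni (2014). We put $\1=(1,\ldots,1)$ and $(a)_k=\Gamma(a+k)/\Gamma(a)$.

\head{Lemma 2.} Let $P$ be a multiaffine form with $P(\1)=1$. Then $\beta\in G(P)$ if and only if (\ref{ST}) holds for some random point $W$ of the unit simplex. If $P$ is quadratic of rank $m$ and $\beta\in G(P)$, then $m\leq2\beta+2$.

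\head{Proof.} If (\ref{ST}) holds, then $P^{-\beta}$ is a mixture of completely monotone functions. Conversely let $P^{-\beta}$ be the Laplace transform of a positive measure $\mu$. By homogeneity and uniqueness, $\mu(tA)=t^{r\beta}\mu(A)$ for $t>0$. Hence $\mu$ has no atom at $0$. In the coordinates $y=tw$, with $w$ in the simplex, it is of the form $\Gamma(r\beta)^{-1}t^{r\beta-1}dt\,\nu(dw)$. Integrating in $t$ gives $P(x)^{-\beta}=\int\<x,w\>^{-r\beta}\nu(dw)$, and $x=\1$ shows that $\nu$ is a probability.

Now let $r=2$. Let $B$ be the symmetric bilinear form such that $B(x,x)=P(x)$, and let $V=\{v:\ B(\1,v)=0\}$. For $v\in V$ and small $t$, formula (\ref{ST}) reads
$$\E\left((1+t\<v,W\>)^{-2\beta}\right)=(1+t^2P(v))^{-\beta}.$$
We compare the coefficients of $t^{2k}$, using $(2\beta)_{2k}=4^k(\beta)_k(\beta+\frac12)_k$ and $(2k)!=4^kk!(\frac12)_k$. This gives
\begin{equation}\label{MOM}
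\E\left(\<v,W\>^{2k}\right)=\frac{(\frac12)_k}{(\beta+\frac12)_k}\,(-P(v))^k .
\end{equation}
The case $k=1$ shows that $-P\geq0$ on $V$. Since the fraction is at most $1$, letting $k\to\infty$ shows that $\<v,W\>^2\leq-P(v)$ almost surely.

The restriction of $P$ to $V$ has rank $m-1$. Choose $v_1,\ldots,v_{m-1}\in V$ orthonormal for $-B$, and put $Z=(\<v_1,W\>,\ldots,\<v_{m-1},W\>)$. Almost surely $|\<s,Z\>|\leq\|s\|$ for all rational vectors $s$, so that $\|Z\|\leq1$. By (\ref{MOM}),
$$1\geq\E(\|Z\|^2)=\frac{m-1}{2\beta+1}.\ \ \square$$

\vspace{4mm}\noindent For each index $l$ we write $P=x_lP_l+P^l$, where $P_l$ and $P^l$ do not depend on $x_l$. A nonzero polynomial obtained by repeating the operations $P\mapsto P_l$ and $P\mapsto P^l$ is a \textit{minor} of $P$. For instance (\ref{MINOR}) is obtained by applying the first operation to the indices in $S$, and the second to the indices outside $S\cup\{i,j,k,l\}$.

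\head{Lemma 3.} If $\beta\in G(P)$ and $R$ is a minor of $P$, then $R^{-\beta}$ is completely monotone.

\head{Proof.} If $P_l\neq0$, then $x_l^{\beta}P^{-\beta}\to P_l^{-\beta}$ as $x_l\to\infty$. If $P^l\neq0$, then $P^{-\beta}\to(P^l)^{-\beta}$ as $x_l\to0$. In both cases all the derivatives with respect to the other variables converge as well. $\square$

\vspace{4mm}\noindent The heart of the matter is the next result, whose proof occupies Section 3.

\head{Theorem 4.} A multiaffine form is determinantal if and only if it is stable and Ptolemaic.

\head{Proof of Theorem 1.} Theorem 4 is $3)\Leftrightarrow4)$. Formula (\ref{GAUSS}) gives $3)\Rightarrow2)$, and $2)\Rightarrow1)$ is trivial. Suppose that $\beta\in G(P)$ with $\beta<1$. Then $P$ is stable, by Corollary 2.3 of Scott and Sokal (2014). By Lemmas 2 and 3, every nonzero four point minor has rank at most $2\beta+2<4$. Thus $P$ is Ptolemaic, and $1)\Rightarrow4)$ is proved.

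Suppose now that $\beta<1/2$, and write $P$ as in (\ref{DET}). By the Cauchy--Binet formula,
\begin{equation}\label{CB}
c_S=\det(a_i,\ i\in S)^2 .
\end{equation}
We may assume that $a_1,\ldots,a_r$ is a basis. If some $a_m$ has two nonzero coordinates in this basis, say the first two, take $S=\{3,\ldots,r\}$. The three coefficients of the minor
$$c_{S12}x_1x_2+c_{S1m}x_1x_m+c_{S2m}x_2x_m$$
are then positive, so that its rank is $3>2\beta+2$. This contradicts Lemmas 2 and 3. Hence each $a_m$ is a multiple of a basis vector, and $P$ is a product of $r$ linear forms in disjoint sets of variables. Conversely the factors of such a product can be taken with nonnegative coefficients, and all their inverse powers are completely monotone. $\square$

\section{Stable forms and Ptolemy's relation}

In this section $P$ is a polynomial of the form (\ref{FORM}) with nonnegative coefficients. For the sake of the induction we allow $r=0$ and $P=0$. For $i\neq j$ the \textit{Rayleigh difference}
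$$\Delta_{ij}P=\partial_iP\,\partial_jP-P\,\partial_i\partial_jP$$
does not depend on $x_i$ or $x_j$, and has degree at most $2$ in each of the other variables. It is homogeneous of degree $2r-2$. We use two published theorems, valid for every multiaffine form $P$.

\begin{itemize}
\item[(A)] (Br\"and\'en (2007), Section 5.) $P$ is stable if and only if $\Delta_{ij}P\geq0$ on $\R^n$ for all $i\neq j$.
\item[(B)] (Kummer, Plaumann and Vinzant (2015), Section 5.) If $P$ is stable, then $P$ is determinantal if and only if every $\Delta_{ij}P$ is the square of a real polynomial.
\end{itemize}
Statement (B) is formulated there with a definite pencil $\sum x_iA_i$ of real symmetric matrices. Such a pencil can be taken positive definite on $(0,\infty)^n$. Then $A_i$ is positive semidefinite and its rank is the degree of $P$ in $x_i$, which gives (\ref{DET}).

For a third index $l$ we have
\begin{equation}\label{QUAD}
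\Delta_{ij}P=x_l^2\,\Delta_{ij}(P_l)+x_l\,F+\Delta_{ij}(P^l),
\end{equation}
where $F$ does not depend on $x_l$. Denote the discriminant of (\ref{QUAD}) by
$$H_{ijl}P=F^2-4\,\Delta_{ij}(P_l)\,\Delta_{ij}(P^l).$$
To see its symmetry, write $P=\sum_{a,b,c\in\{0,1\}}p_{abc}\,x_i^ax_j^bx_l^c$, and put
$$\pi_0=p_{000}p_{111},\quad \pi_1=p_{100}p_{011},\quad\pi_2=p_{010}p_{101},\quad\pi_3=p_{001}p_{110}.$$
Then $F=\pi_1+\pi_2-\pi_0-\pi_3$, and we find Cayley's hyperdeterminant
\begin{equation}\label{HYP}
H_{ijl}P=\sum_a\pi_a^2-2\sum_{a<b}\pi_a\pi_b+4\,(p_{000}p_{011}p_{101}p_{110}+p_{111}p_{100}p_{010}p_{001}).
\end{equation}
We record three consequences.
\begin{itemize}
\item[(a)] $H_{ijl}P$ is symmetric in $i,j,l$. It is a homogeneous polynomial of degree $4r-6$ in the $n-3$ remaining variables.
\item[(b)] If $x_m$ is one of these variables, then $H_{ijl}P$ has degree at most $4$ in $x_m$. Its coefficient of $x_m^4$ is $H_{ijl}(P_m)$ and its constant coefficient is $H_{ijl}(P^m)$. Indeed (\ref{HYP}) is a quartic form in the $p_{abc}$, which are affine in $x_m$.
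\item[(c)] If $n=4$ and $r=2$, then $H_{123}P=\delta(P)\,x_4^2$. Indeed $p_{000}=p_{111}=0$ in this case, and (\ref{HYP}) reduces to (\ref{PTO}).
\end{itemize}
The next lemma can be found in Al Ahmadieh and Vinzant (2024).

\head{Lemma 5.} Suppose that $\Delta_{ij}P\geq0$ on $\R^n$. Then $\Delta_{ij}P$ is a square if and only if $H_{ijl}P=0$ for all $l\neq i,j$.

\head{Proof.} A square root of $\Delta_{ij}P$ is affine in $x_l$, so that the discriminant vanishes. Conversely suppose that all the discriminants vanish and that $\Delta_{ij}P\neq0$. Let $f$ be an irreducible factor of $\Delta_{ij}P$, and let $x_l$ be a variable on which $f$ depends. Consider $\Delta_{ij}P$ as a polynomial in $x_l$ over the field of rational functions of the other variables. Since its discriminant is zero, it is a scalar times the square of a polynomial of degree one. By Gauss's lemma $f$ has multiplicity $2$. Thus $\Delta_{ij}P$ is a constant times a square, and the constant is positive. $\square$

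\head{Lemma 6.} Let $(b_m)_{m\in I}$ be a family of $N\geq2$ vectors of $\R^\rho$, with $\rho\geq1$. Call $T\subset I$ a basis if $(b_m)_{m\in T}$ is a basis of $\R^\rho$. Suppose that for each pair $i\neq j$ there is exactly one set $S\subset I\setminus\{i,j\}$ such that $S\cup\{i\}$ and $S\cup\{j\}$ are both bases. Then $\rho=1$ or $\rho=N-1$.

\head{Proof.} The existence of the sets $S$ shows that no vector is zero and that no index belongs to all the bases. Let $S$ index $\rho-1$ independent vectors, and let $L$ be the hyperplane which they span. At least two vectors $b_i,b_j$ lie outside $L$, since a single one would belong to all the bases. Suppose that $b_m\in L$ for some $m\notin S$. Since $b_m\neq0$, we can exchange $m$ with an element of $S$ and get a second set $S'$ spanning $L$. This contradicts uniqueness for the pair $i,j$.

Hence $S\cup\{m\}$ is a basis for all $m\notin S$. Starting from one basis and changing one element at a time, we see that every set of size $\rho$ is a basis. The hypothesis now says that $\binom{N-2}{\rho-1}=1$. $\square$

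\head{Proposition 7.} Suppose that $P$ is Ptolemaic and that $\Delta_{ij}P\geq0$ on $\R^n$ for all $i\neq j$. Then $H_{ijl}P=0$ for all distinct $i,j,l$.

\head{Proof.} We use induction on $n$, there being nothing to prove for $n\leq2$. The hypotheses pass to $P_m$ and $P^m$: the first by definition, the second by (\ref{QUAD}). By induction and Lemma 5, all the hyperdeterminants of $P_m$ and $P^m$ vanish, and all their Rayleigh differences are squares. Suppose that $H=H_{ijl}P\neq0$ for some triple.

\vspace{3mm}\noindent\textsc{Step 1: $H$ is a monomial and $n=2r$.} The quadratic (\ref{QUAD}) is nonnegative, hence $H\leq0$ everywhere. Let $m\notin\{i,j,l\}$. By (b), $H$ has no term of degree $0$ or $4$ in $x_m$. Since $H\leq0$, letting $x_m\to0^\pm$ and $x_m\to\pm\infty$ shows that it has no term of degree $1$ or $3$ either. Therefore
$$H=-\kappa M^2,\qquad M=\prod_{m\notin\{i,j,l\}}x_m,\qquad \kappa>0 .$$
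Comparing degrees with (a) gives $2(n-3)=4r-6$. Thus $n=2r$ and $r\geq2$. If $r=2$, then (c) contradicts the fact that $P$ is Ptolemaic. So $r\geq3$.

\vspace{3mm}\noindent\textsc{Step 2: the shape of $\Delta_{ij}P$.} Write $\Delta_{ij}(P_l)=A^2$ and $\Delta_{ij}(P^l)=C^2$. The polynomials $A$ and $C$ are affine in each variable, and
$$(2AC-F)(2AC+F)=-H=\kappa M^2 .$$
Hence $2AC-F=\kappa_1M_1$ and $2AC+F=\kappa_2M_2$, where $M_1,M_2$ are monomials with $M_1M_2=M^2$, and $\kappa_1\kappa_2=\kappa>0$. In particular
$$4AC=\kappa_1M_1+\kappa_2M_2 .$$
If $M_1\neq M_2$, some variable $x_m$ has exponent $2$ in one of them, say $M_1$, and exponent $0$ in the other. Set all the other variables equal to $1$. Then $\kappa_1x_m^2+\kappa_2$ is a product of two real affine functions of $x_m$, which is impossible since $\kappa_1\kappa_2>0$.

So $M_1=M_2=M$. It follows that $F$ is a multiple of $M$, and that $AC$ is a nonzero multiple of $M$. Thus $A$ and $C$ are nonzero multiples of monomials whose product is $M$, and
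\begin{equation}\label{TRI}
\Delta_{ij}P=aU^2+bUV+cV^2,\qquad b^2-4ac=-\kappa<0 ,
\end{equation}
where $U$ and $V$ are monomials with $UV=\prod_{m\neq i,j}x_m$.

\vspace{3mm}\noindent\textsc{Step 3: all the triples play the same role.} Each $x_m$ with $m\neq i,j$ divides exactly one of $U$ and $V$. By (\ref{TRI}),
$$H_{ijm}P=-\kappa\,(UV/x_m)^2\neq0 .$$
By the symmetry (a), we can therefore replace any one index of the triple $\{i,j,l\}$ by any new index, and the hyperdeterminant remains nonzero. Repeating this, we see that it is nonzero for all triples. So Step 2 applies to all triples.

\vspace{3mm}\noindent\textsc{Step 4: the contradiction.} Fix $l$ and put $R=P_l=\sum_Td_Tx^T$. This polynomial has degree $r-1$ in $2r-1$ variables. By Steps 2 and 3, each $\Delta_{ij}R$ is a positive multiple of the square of a single monomial. In particular $R\neq0$, and $R$ is determinantal by (A) and (B). By (\ref{CB}) there are vectors $b_m\in\R^{r-1}$, $m\neq l$, such that $d_T\neq0$ exactly when $T$ is a basis.

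Write $R=R_{00}+x_iR_{10}+x_jR_{01}+x_ix_jR_{11}$, so that $\Delta_{ij}R=R_{10}R_{01}-R_{00}R_{11}$. In a product of two multiaffine polynomials, the monomial $(x^S)^2$ can only arise as $x^S\cdot x^S$. Since $R_{00}$ and $R_{11}$ are homogeneous of different degrees, the coefficient of $(x^S)^2$ in $\Delta_{ij}R$ is $d_{S\cup\{i\}}\,d_{S\cup\{j\}}$. This coefficient is nonzero for exactly one $S$.

Lemma 6 thus applies with $\rho=r-1$ and $N=2r-1$. It gives $r-1=1$ or $r-1=2r-2$. Both are false for $r\geq3$. $\square$

\head{Proof of Theorem 4.} If $P$ is stable and Ptolemaic, then (A), Proposition 7 and Lemma 5 show that every $\Delta_{ij}P$ is a square. So $P$ is determinantal by (B).

Conversely let $P$ be given by (\ref{DET}). If all the $x_i$ have positive real part, the matrix $\sum x_ia_ia_i^T$ has positive definite real part, hence is invertible. So $P$ is stable. By (\ref{CB}), the numbers $p_1,p_2,p_3$ are the absolute values of the three terms of a Grassmann--Pl\"ucker relation between real determinants. So one of them is the sum of the two others. $\square$

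\head{Comment.} That determinantal representations are governed by the identities $H_{ijl}P=0$ is due to Oeding (2011) and to Al Ahmadieh and Vinzant (2024). Theorem 4 says that for stable forms it is enough to test them on the four point minors, which is exactly what complete monotonicity can detect. It is a weighted analogue of the theorem of Tutte (1958) that a matroid is binary when it has no four point line as a minor. Its spirit is close to the description of representations by cross ratios in Gelfand, Rybnikov and Stone (1995).

\section{Consequences and examples}

We begin with the form in which Szeg\H{o} met the problem.

\head{Corollary 8.} Let $P$ be a multiaffine form. The Taylor coefficients at $0$ of $P(1-z_1,\ldots,1-z_n)^{-\beta}$ are all nonnegative for some $\beta\in(0,1)$ if and only if $P$ is determinantal.

\head{Proof.} If $P$ is determinantal, take $\beta=1/2$. Conversely suppose that the coefficients are nonnegative. On the diagonal $z=s\1$ the series sums to $P(\1)^{-\beta}(1-s)^{-r\beta}$ for $0\leq s<1$. So it converges on $(-1,1)^n$, where it represents the function by analyticity. Hence $P^{-\beta}$ is completely monotone on $(0,1)^n$, and on $(0,\infty)^n$ by homogeneity. Theorem 1 applies. $\square$

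\head{Corollary 9.} A matroid of positive rank is representable over $\R$ if and only if its bases form the support of a multiaffine form $P$ such that $G(P)$ meets $(0,1)$.

\head{Proof.} Combine Theorem 1 with (\ref{CB}). $\square$

\head{Corollary 10.} Let $p$ be a hyperbolic polynomial of degree $r\geq1$ on $\R^n$, positive on its hyperbolicity cone $C$. Suppose that the closure of $C$ contains a basis $e_1,\ldots,e_n$ of $\R^n$ such that $p$ is affine in each direction $e_i$. If $p^{-\beta}$ is completely monotone on $C$ for some $\beta\in(0,1)$, then $p$ is the determinant of a real symmetric linear pencil which is positive definite on $C$.

\head{Proof.} The polynomial $P(x)=p(\sum x_ie_i)$ is homogeneous, multiaffine and positive on $(0,\infty)^n$. Its coefficient $c_S$ is its value at the indicator vector of $S$, hence is nonnegative. By Theorem 1 it is determinantal. The pencil is positive definite at some point of the connected set $C$, on which its determinant does not vanish. $\square$

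\vspace{4mm}\noindent A \textit{permanental vector} with kernel $K$ and shape $\beta$ is a random vector of $[0,\infty)^n$ with Laplace transform $\det(I+XK)^{-\beta}$, where $X=\mathrm{diag}(x_1,\ldots,x_n)$. The matrix $K$ need not be symmetric. When it can be replaced by a symmetric one is the question studied by Kogan and Marcus (2012) for $n=3$. Here is an answer in all dimensions for projections.

\head{Corollary 11.} Let $K\neq0$ be a real or complex matrix with $K^2=K$. If $K$ is the kernel of a permanental vector of shape $\beta\in(0,1)$, then $K$ has the same principal minors as a real orthogonal projection.

\head{Proof.} Write $K=UV$ with $VU=I_r$, and put $P(x)=\det(VXU)$. Then $\det(I+XK)=P(\1+x)$. So $P$ is positive and $P^{-\beta}$ is completely monotone on $(1,\infty)^n$, hence on $(0,\infty)^n$ by homogeneity. As in Corollary 10, $P$ is a multiaffine form. By Theorem 1, $P(x)=\det(AXA^T)$ for a real matrix $A$. Since $P(\1)=1$ we can take $AA^T=I_r$, and then $\det(I+XK)=\det(I+XA^TA)$. $\square$

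\head{Example.} Let $t_1<\cdots<t_n$, let $2\leq r\leq n-2$ and $\gamma\geq0$. Consider the partition function of the discrete log-gas,
$$P_\gamma(x)=\sum_{|S|=r}x^S\prod_{i<j,\ i,j\in S}(t_j-t_i)^{\gamma}.$$
Its support does not depend on $\gamma$, and $P_0=E_{r,n}$. For $i<j<k<l$ put $u=(t_j-t_i)(t_l-t_k)$ and $v=(t_l-t_i)(t_k-t_j)$. The numbers $p_1,p_2,p_3$ are proportional to $u^{\gamma/2}$, $(u+v)^{\gamma/2}$, $v^{\gamma/2}$. So $P_\gamma$ is Ptolemaic only for $\gamma=2$, when it is a Hankel determinant. Thus $G(P_\gamma)$ meets $(0,1)$ if and only if $\gamma=2$.

\head{Comment.} None of the hypotheses of Theorem 1 can be removed.
\begin{enumerate}
\item The bound $\beta<1$ is sharp. The form $E_{2,4}$ is not Ptolemaic, but $1\in G(E_{2,4})$. This is the solution by Scott and Sokal of the Lewy--Askey problem, and the case $n=4$ of Theorem 12 below.
\item Homogeneity is needed. Let $P=(1+x_1)(1+x_2)(1+x_3)-\theta$ with $0<\theta<1$. Expanding in powers of $\theta$ shows that $P^{-\beta}$ is completely monotone for all $\beta>0$. But $\Delta_{12}P=\theta(1+x_3)$ is not a square, as it would be if $P$ were proportional to $\det(I+XK)$ with $K$ real symmetric.
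\item Multiaffinity is needed, even if matrices of any rank are allowed in (\ref{DET}). Let $P=E_{2,5}^3$. Then $P^{-1/2}=E_{2,5}^{-3/2}$ is completely monotone by Theorem 1.9 of Scott and Sokal (2014). We argue as in Netzer and Thom (2012). After a linear change of variables and a congruence, a definite real representation would read $\det(z_0I+\sum_{i=1}^4z_iA_i)=(z_0^2-\sum_{i=1}^4 z_i^2)^3$. The $A_i$ would be anticommuting involutions of $\R^6$. Then $A_1A_2$ and $A_1A_3$ would make $\R^6$ a vector space over the quaternions, which is impossible.
\end{enumerate}

\section{The case $r=n-2$}

For $\beta\geq1$ much less is known. Kozhasov, Micha{\l}ek and Sturmfels (2019) proved that $G(E_{r,n})$ is contained in $[(n-r)/2,\infty)$ and contains all large numbers. Wei (2026) proved that $G(P)\supset[4096n^2,\infty)$ for every stable form. In degree $n-2$ we can do much better, by removing the variables one at a time. Each removal is one step of a random walk in a Lorentz cone. The steps are those of a walk in non integer dimension, in the manner of Kingman (1963) and R\"osler (2007).

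\head{Theorem 12.} Let $P$ be a stable multiaffine form of degree $n-2$, with $n\geq3$. Let $m$ be the rank of the quadratic form $Q(u)=u_1\cdots u_nP(1/u_1,\ldots,1/u_n)$. Then $G(P)$ contains every
$$\beta\geq\tfrac12\min(m-1,n-2).$$
In particular $E_{n-2,n}^{-\beta}$ is completely monotone for all $\beta\geq(n-2)/2$.

\head{Proof.} Let $B$ be the bilinear form of $Q$. If $B(\1,v)=0$ and $Q(v)>0$, then $Q(\1+itv)=0$ for some real $t$. This is impossible since $Q$ is stable. So $B$ has signature $(1,m-1)$ on the quotient $V$ of $\R^n$ by its kernel.

Let $a_1,\ldots,a_n$ be the images in $V$ of the canonical basis. Let $\mathcal{K}$ be the closed Lorentz cone containing $\sum a_i$. It is self-dual for $B$. We have $Q(a_i)=0$ and $B(a_i,a_j)\geq0$, hence $a_i\in\mathcal{K}$. We may assume that $B(a_1,a_2)>0$, so that $M_j=\sum_{i\leq j}a_i/x_i$ is interior to $\mathcal{K}$ for $j\geq2$. For $g\in\mathcal{K}$ define
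$$\Phi_j(g)=(x_1\cdots x_j)^{-\beta}\,Q(M_j)^{-\beta}\exp\left(-\frac{2B(g,M_j)}{Q(M_j)}\right).$$
Then $P^{-\beta}=\Phi_n(0)$. We show by induction that $\Phi_j(g)$ is completely monotone in $(x_1,\ldots,x_j)$, for all $g\in\mathcal{K}$ if $j<n$, and for $g=0$ if $j=n$. For $j=2$ this is clear from
$$\Phi_2(g)=(2B(a_1,a_2))^{-\beta}\exp\left(-\frac{B(g,a_2)x_1+B(g,a_1)x_2}{B(a_1,a_2)}\right).$$

Let $j\geq3$ and $a=a_j$. For $N\in V$ put
$$s(N)=2B(g,N),\quad c(N)=2B(a,N),\quad D(N)=s(N)c(N)-2B(g,a)Q(N).$$
Write $M=M_{j-1}$, and evaluate $s,c,D$ at $N=M/Q(M)$. Since $Q(a)=0$ we have $Q(M_j)=Q(M)(x_j+c)/x_j$, and therefore
\begin{equation}\label{STEP}
\Phi_j(g)=(x_1\cdots x_{j-1})^{-\beta}Q(M)^{-\beta}\,e^{-s}\,(x_j+c)^{-\beta}\exp\left(\frac{D}{x_j+c}\right).
\end{equation}

The quadratic form $D$ is nonnegative on $V$, with rank at most $m-1$. This is obvious if $a=0$. If $a\neq0$, note that $D(N+ta)=D(N)$ for all $t$, which gives the bound on the rank. If $B(a,N)=0$, then $Q(N)\leq0$ and $D(N)\geq0$. Otherwise choose $t$ such that $N'=N+ta$ satisfies $Q(N')=0$. Then $N'\in\pm\mathcal{K}$, and $D(N)=s(N')c(N')\geq0$.

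Write $D(N)=\|L_0N\|^2$ with $L_0$ linear. Let $V_{j-1}$ be the span of $a_1,\ldots,a_{j-1}$, and let $L$ be $L_0$ followed by the orthogonal projection onto $L_0(V_{j-1})$. Then $\|LN\|^2\leq D(N)$ on $V$, with equality on $V_{j-1}$. The dimension $d$ of the range of $L$ satisfies $d\leq2\beta$. Indeed $d\leq\min(m-1,n-2)$ if $j<n$, and $d=0$ if $g=0$.

Let $w$ be a rotation invariant random point of the unit ball of this range, such that $\|w\|^2$ has the beta distribution with parameters $d/2$ and $\beta-d/2$. If $d=2\beta$ we take $w$ uniform on the sphere, and if $d=0$ we take $w=0$. In all cases $\E(\<w,v\>^{2k})=\|v\|^{2k}(\frac12)_k/(\beta)_k$ for $v$ in the range. Integrating term by term we get, for $N=M/Q(M)\in V_{j-1}$,
$$(x_j+c)^{-\beta}\exp\left(\frac{D}{x_j+c}\right)=\int_0^\infty e^{-(x_j+c)y}\,\E\left(e^{2\sqrt y\,\<w,LN\>}\right)\frac{y^{\beta-1}}{\Gamma(\beta)}\,dy .$$
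Define $g'=g'(y,w)\in V$ by
$$2B(g',N)=s(N)+y\,c(N)-2\sqrt y\,\<w,LN\>\qquad\mathrm{for\ all}\ N\in V.$$
For $N\in\mathcal{K}$ we have $\|LN\|^2\leq D(N)\leq s(N)c(N)$. So the right hand side is at least $(\sqrt{s(N)}-\sqrt{y\,c(N)})^2\geq0$, and $g'\in\mathcal{K}$. Formula (\ref{STEP}) becomes
$$\Phi_j(g)=\int_0^\infty e^{-x_jy}\,\E\left(\Phi_{j-1}(g')\right)\frac{y^{\beta-1}}{\Gamma(\beta)}\,dy .$$
This is a mixture of completely monotone functions, and the induction is complete. For $P=E_{n-2,n}$ we have $Q=E_{2,n}$ and $m=n$. $\square$

\head{Comment.} Theorems 1 and 12 give, for $n\geq4$,
$$[(n-2)/2,\infty)\subset G(E_{n-2,n})\subset[1,\infty).$$
The conjecture of Scott and Sokal asserts that the second inclusion is an equality. Our argument reaches this only for $n=4$, and the case $n\geq5$ remains open.

\section{References}

\rf{Al Ahmadieh, A. and Vinzant, C.} (2024) `Characterizing principal minors of symmetric matrices via determinantal multiaffine polynomials.' \textit{J. Algebra} \textbf{638}: 255--278.

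\rf{Br\"and\'en, P.} (2007) `Polynomials with the half-plane property and matroid theory.' \textit{Adv. Math.} \textbf{216}: 302--320.

\rf{Gelfand, I.M., Rybnikov, G.L. and Stone, D.A.} (1995) `Projective orientations of matroids.' \textit{Adv. Math.} \textbf{113}: 118--150.

\rf{Kingman, J.F.C.} (1963) `Random walks with spherical symmetry.' \textit{Acta Math.} \textbf{109}: 11--53.

\rf{Kogan, H. and Marcus, M.B.} (2012) `Permanental vectors.' \textit{Stochastic Process. Appl.} \textbf{122}: 1226--1247.

\rf{Kozhasov, K., Micha{\l}ek, M. and Sturmfels, B.} (2019) `Positivity certificates via integral representations.' arXiv:1908.04191.

\rf{Kummer, M., Plaumann, D. and Vinzant, C.} (2015) `Hyperbolic polynomials, interlacers, and sums of squares.' \textit{Math. Program.} \textbf{153}: 223--245.

\rf{Letac, G. and Piccioni, M.} (2014) `Dirichlet random walks.' \textit{J. Appl. Probab.} \textbf{51}: 1081--1099.

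\rf{Netzer, T. and Thom, A.} (2012) `Polynomials with and without determinantal representations.' \textit{Linear Algebra Appl.} \textbf{437}: 1579--1595.

\rf{Oeding, L.} (2011) `Set-theoretic defining equations of the variety of principal minors of symmetric matrices.' \textit{Algebra Number Theory} \textbf{5}: 75--109.

\rf{R\"osler, M.} (2007) `Bessel convolutions on matrix cones.' \textit{Compos. Math.} \textbf{143}: 749--779.

\rf{Scott, A.D. and Sokal, A.D.} (2014) `Complete monotonicity for inverse powers of some combinatorially defined polynomials.' \textit{Acta Math.} \textbf{213}: 323--392.

\rf{Szeg\H{o}, G.} (1933) `\"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten.' \textit{Math. Z.} \textbf{37}: 674--688.

\rf{Tutte, W.T.} (1958) `A homotopy theorem for matroids, I, II.' \textit{Trans. Amer. Math. Soc.} \textbf{88}: 144--174.

\rf{Wei, D.} (2026) `Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity.' arXiv:2609.31592.

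\end{document}
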